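\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\one}{\mathbf{1}}
\newcommand{\N}{\mathbb N}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\J}{\mathcal J}
\newcommand{\K}{\mathcal K}
\newcommand{\is}{\mathcal S}
\newcommand{\dom}{\preccurlyeq}
\newcommand{\vr}{\varepsilon}
\newcommand{\vf}{\varphi}

\numberwithin{equation}{section}

\begin{document}

\title[Ideals closed under domination]{Operator ideals closed under pointwise domination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the domination problem for ideals of compact operators on $\ell_2$.
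An ideal is called solid if, together with a matrix $(b_{ij})$, it contains every
matrix $(a_{ij})$ with $|a_{ij}| \leq b_{ij}$. The compact operators and the
Schatten classes $\is_2, \is_4, \ldots$ are solid. Which other ideals are?
We show that every solid quasi-Banach ideal, except the ideal of all compact
operators, is within a logarithmic factor of $\is_p$ for an even integer $p$.
A Lorentz--Schatten class $\is_{p,q}$ is solid only if $p=q$ is even, and no
principal ideal is solid. Moreover, for a Banach ideal $\J$ the following are
equivalent: (1) $\J$ has an equivalent ideal norm which is monotone under
domination; (2) $\J$ is an even Schatten class, or consists of all compact
operators. This equivalence fails if monotonicity is required only up to a
factor $1+\vr$.
\end{abstract}

\maketitle

\section{Preliminaries}\label{sec:prelim}

\subsection{Introduction}\label{ss:intro}

Let $A=(a_{ij})$ and $B=(b_{ij})$ be bounded operators on the complex space
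$\ell_2$, or square matrices of the same size. We say that $B$ \emph{dominates}
$A$, and write $A \dom B$, if $|a_{ij}| \leq b_{ij}$ for all $i$ and $j$.
By an \emph{ideal} we mean a non-zero two-sided ideal of $B(\ell_2)$, contained
in the ideal $\K$ of compact operators. An ideal $\J$ is \emph{solid} if
$A \dom B \in \J$ implies $A \in \J$. Splitting the real and imaginary parts of
the entries according to sign, one sees that it is enough to test matrices $A$
with non-negative entries.

A \emph{quasi-Banach ideal} is an ideal $\J$ with a complete quasi-norm, such that
$\|XAY\|_\J \leq \|X\| \|A\|_\J \|Y\|$, and rank one orthogonal projections have
quasi-norm $1$. If $\|\cdot\|_\J$ is a norm, we speak of a \emph{Banach ideal}
(see \cite{GK}, \cite{Si}). The norm is called \emph{monotone} if
$\|A\|_\J \leq \|B\|_\J$ for all finite matrices $A \dom B$.
The \emph{fundamental function} $\vf(n)$ of $\J$ is the quasi-norm of an
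orthogonal projection of rank $n$. The standard examples are the Schatten
classes $\is_p$ and the Lorentz--Schatten classes $\is_{p,q}$
($0<p<\infty$, $0<q\leq\infty$). The latter are defined by the condition
$(n^{1/p-1/q}s_n(A))_n \in \ell_q$ on the singular values $s(A) = (s_n(A))_n$.

Our subject is the question of which ideals are solid.
Two positive answers are classical. Compactness is inherited under domination,
on any $L_2$ space, by a theorem of Dodds and Fremlin \cite{DF} and of Pitt
\cite{Pi}. If $p$ is an even integer, then the norm of $\is_p$ is monotone
\cite[Theorem 2.13]{Si}. This is the matrix counterpart of the majorant
inequality of Hardy and Littlewood \cite{HL}.

Simon conjectured that the norm of $\is_p$ is monotone for every $p \geq 2$.
Peller \cite{Pe} used Hankel operators to show that $\is_p$ is not solid unless
$p$ is even. Finite dimensional counterexamples were given in \cite{Si81},
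\cite{DLQ}, \cite{We}, and the range $p<2$ is treated in \cite{CK89}, \cite{Co}.
Cobos and K\"uhn \cite{CK99} took up the problem for the classes $\is_{p,q}$.
To our knowledge, the cases $p = 4, 6, \ldots$ with $q \neq p$, which include the
weak classes $\is_{4,\infty}, \is_{6,\infty}, \ldots$, have remained undecided.
Nor are we aware of a structure theorem for general solid ideals.
The known converses to the Dodds--Fremlin Theorem, such as \cite{Wi},
keep the ideal fixed and vary the underlying lattices.

We prove that the classical examples are the only Banach ideals with a monotone
norm (Theorem \ref{thm:monotone}). Every solid quasi-Banach ideal $\J \neq \K$
is attached to an even integer $p$, and its fundamental function equals $n^{1/p}$
up to a power of $\log n$ (Theorem \ref{thm:index}). The same theorem settles the
problem for all Lorentz--Schatten classes and all principal ideals
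(Corollaries \ref{cor:lorentz} and \ref{cor:principal}). In the opposite
direction, each even $p$ is attached to infinitely many solid Banach ideals,
with norms as close to monotone as we wish (Theorem \ref{thm:exotic}).

Subsection \ref{ss:gauges} translates the problem into the language of finite
sequences, and Subsection \ref{ss:matrices} supplies the matrices on which ideals
will be tested. The results listed above are proved in Section \ref{sec:main}.
Section \ref{sec:misc} deals with the Hilbert--Schmidt class ordered by its cone
of positive operators, and ends with some remarks.

Even integers are always assumed to be positive. The letter $K$ denotes
a constant, which may change from one occurrence to the next unless it has been
fixed. We write $\|\cdot\|_p$ for the norms of both $\ell_p$ and $\is_p$.

\subsection{Domination of finite sequences}\label{ss:gauges}

In what follows, a \emph{sequence} is a finite sequence of non-negative numbers.
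We disregard zero terms and the order of the terms, and write $x \leq y$ if this
inequality holds for the decreasing rearrangements. We denote by $x \oplus y$ the
concatenation of $x$ and $y$, and by $x \otimes y$ the sequence of all products
$x_iy_j$. For real $t \geq 1$, the sequence $\one_t$ consists of
$\lfloor t \rfloor$ ones.

We write $a \lhd b$ if there exist finite matrices $A \dom B$ with
$a \leq s(A)$ and $s(B) \leq b$. Diagonal matrices show that $x \lhd x$.
If $a \lhd b$ and $a' \lhd b'$, then direct sums and tensor products give
$$
a \oplus a' \lhd b \oplus b' , \qquad a \otimes a' \lhd b \otimes b' .
$$

Let $0<\rho\leq1$. A \emph{$\rho$-gauge} is a positively homogeneous function
$\Phi$ on sequences, non-decreasing with respect to $\leq$, such that
$$
\Phi(\one_1)=1 , \qquad \Phi(x \oplus y)^\rho \leq \Phi(x)^\rho + \Phi(y)^\rho .
$$
Its fundamental function is $\vf(t) = \Phi(\one_t)$, $t \geq 1$. Clearly,
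\begin{equation}\label{eq:doubling}
\vf(t) \leq t^{1/\rho}, \qquad
\vf(ct) \leq \lceil 2c \rceil^{1/\rho} \vf(t) \qquad (c, t \geq 1).
\end{equation}
The gauge is \emph{$C$-solid} if $a \lhd b$ implies $\Phi(a) \leq C \Phi(b)$.

By the Aoki--Rolewicz Theorem (see \cite{KPR}), every quasi-Banach ideal $\J$
has an equivalent ideal quasi-norm whose $\rho$-th power is subadditive, for some
$\rho \in (0,1]$. We always use such a quasi-norm; for a Banach ideal we keep the
given norm, and take $\rho=1$. The quantity $\|A\|_\J$ is a non-decreasing
function of the singular values of $A$. Thus
$\Phi(x) = \|\mathrm{diag}(x)\|_\J$ is a $\rho$-gauge, which we call
\emph{the gauge of $\J$}.

\begin{lemma}\label{lem:uniform}
Suppose $\J$ is a quasi-Banach ideal.
\begin{enumerate}
\item If $\J$ is solid, then its gauge is $C$-solid for some $C$.
\item If the fundamental function of $\J$ is bounded, then $\J = \K$.
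\end{enumerate}
\end{lemma}

\begin{proof}
(1) Otherwise, there are finite matrices $A_n \dom B_n$ with
$\|B_n\|_\J \leq 2^{-n}$ and $\|A_n\|_\J \geq n$. Then $\bigoplus_n B_n$ belongs
to $\J$, and dominates $\bigoplus_n A_n$, which does not.

(2) On finite rank operators,
$\|A\| \leq \|A\|_\J \leq \|A\| \sup_n \vf(n)$. Now use the completeness of $\J$.
\end{proof}

\subsection{Three families of dominated matrices}\label{ss:matrices}

Given an even integer $p$, we set
$$
u_m = m^{-1/p} \one_m \qquad (m \in \N).
$$
Then $\|u_m\|_p = 1$ and $u_m \otimes u_n = u_{mn}$. Our first construction shows
that a matrix with singular values at least $u_m$ can be dominated by a matrix
which is close, in $\is_p$, to a rank one projection. For $p=2$ it reduces to the
Paley matrix. For $p=4$ it is a form of the Gauss sum example of Mockenhaupt and
Tao \cite{MT}, devised for the restriction problem on the cone over a finite
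field. For larger $p$ we use the cone over the moment curve.

\begin{proposition}\label{prop:cone}
For every even integer $p$ there exists $c \geq 1$ so that, for all $m \in \N$,
$$
u_m \lhd \Big( 1 + \frac{c}{\log 2m} \Big) (\one_1 \oplus z_m) ,
\quad \text{where} \quad z_m = (p-2) m^{-2/p} \one_{c m^{2-2/p}} .
$$
\end{proposition}

\begin{proof}
Write $p = 2k+2$, and let $q$ be the least prime with $q \geq m^{2/p} + p$.
In particular, $q$ is odd and $q > 2k$. The Prime Number Theorem with the
classical error term \cite[Chapter 18]{Da} shows that every interval
$[t, t + Kt/\log t]$, $t \geq 2$, contains a prime. Hence
\begin{equation}\label{eq:prime}
m^{2/p} + 1 \leq q \leq \Big( 1 + \frac{K}{\log 2m} \Big) m^{2/p} ,
\end{equation}
with $K$ depending only on $p$.

Let $\chi$ be the quadratic character of $\F_q$, with $\chi(0)=0$, and put
$e(y) = \exp(2\pi i y/q)$. For $y, t \in \F_q$, denote by $T_{y,t}$ the operator
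of translation by the vector $y(1,t,\ldots,t^{2k})$, acting on
$\ell_2(\F_q^{2k+1})$. These operators are permutation matrices, and therefore
$$
A = q^{-2} \sum_{y,t} \chi(y) T_{y,t} \ \dom \ B = q^{-2} \sum_{y,t} T_{y,t} .
$$
The characters of the group $\F_q^{2k+1}$ form an orthogonal basis of
eigenvectors for all translations. They can be indexed by the polynomials
$P \in \F_q[X]$ of degree at most $2k$, in such a way that $T_{y,t}$ has the
eigenvalue $e(yP(t))$.

The corresponding eigenvalue of $B$ is $q^{-1} \#\{t : P(t)=0\}$. It equals $1$
if $P=0$, and lies in $[0,2k/q]$ otherwise. Thus
$$
s(B) \leq \one_1 \oplus (p-2) q^{-1} \one_{q^{p-1}} .
$$
The Gauss sum $G = \sum_y \chi(y)e(y)$ has modulus $q^{1/2}$, and
$\sum_y \chi(y) e(yr) = \chi(r) G$ for all $r \in \F_q$. So the eigenvalue of $A$
is $q^{-2} G \sum_t \chi(P(t))$. Suppose $P = r Q^2$, where $r \neq 0$, and $Q$ is
monic of degree $k$. Then $\chi(P(t)) = \chi(r)$ unless $t$ is one of the at most
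$k$ roots of $Q$. There are $(q-1)q^k \geq m$ distinct polynomials of this form,
hence
$$
s(A) \geq (1-k/q) q^{-1/2} \one_m .
$$
By \eqref{eq:prime}, if $c$ is large enough, then $q^{p-1} \leq c m^{2-2/p}$, and
$\theta = 1 + c/\log 2m$ satisfies $\theta (1-k/q) q^{-1/2} \geq m^{-1/p}$.
The matrices $\theta A \dom \theta B$ give the result.
\end{proof}

The second family consists of the odd and even parts of a Riesz product.
It will rule out the ideals which are close to $\K$.

\begin{lemma}\label{lem:riesz}
If $m \in \N$ and $0 < \sigma \leq 1$, then
$\sigma \one_m \lhd \bigoplus_{j=0}^{m} \sigma^{2j} \one_{m^{2j}}$.
\end{lemma}

\begin{proof}
The matrices $R_\pm(\xi,\eta) = 2^{-m} \prod_{i=1}^m (1 \pm \sigma \xi_i \eta_i)$,
indexed by $\xi, \eta \in \{-1,1\}^m$, have non-negative entries. Hence
$A = (R_+ - R_-)/2$ is dominated by $B = (R_+ + R_-)/2$. Each of the
$\binom md \leq m^d$ Walsh functions of degree $d$ is an eigenvector of $R_\pm$,
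with eigenvalue $(\pm\sigma)^d$. Thus $A$ has the eigenvalue $\sigma$ with
multiplicity at least $m$, while the non-zero eigenvalues of $B$ are the numbers
$\sigma^d$ coming from the degrees $d = 0, 2, 4, \ldots$.
\end{proof}

Small counterexamples built from cyclic shifts go back to \cite{Si81} and
\cite{DLQ}. We need one in a differentiated form. For a sequence $a$ with
$\|a\|_p = 1$, let $h(a) = - \sum_j a_j^p \log a_j^p$ be the entropy of the
probability distribution $(a_j^p)$.

\begin{lemma}\label{lem:cycle}
For every even integer $p$ there exist sequences $a \lhd b$ with
$\|a\|_p = \|b\|_p = 1$ and $h(a) < h(b)$.
\end{lemma}

\begin{proof}
Let $n = p/2+2$. Define unitaries $W_\pm$ on $\C^n$ by $W_\pm e_j = e_{j+1}$
for $j<n$, and $W_\pm e_n = \pm e_1$. Then $A = I + W_- \dom B = I + W_+$.
The singular values of $I + W_\pm$ are the numbers $|1+\zeta|$, where
$\zeta^n = \pm 1$. For $r>0$, the difference $g(r) = \|B\|_r^r - \|A\|_r^r$
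therefore equals
$$
\sum_{\zeta^{2n}=1} \zeta^n |1+\zeta|^r =
2^r + 2 \sum_{j=1}^{n-1} (-1)^j \Big( 2 \cos \frac{j\pi}{2n} \Big)^r .
$$
On the unit circle, $|1+\zeta|^{2l}$ is a trigonometric polynomial of degree $l$.
So the left hand side vanishes for $r = 2, 4, \ldots, 2n-2$. The right hand side
is a combination of $n$ distinct real exponentials. By Rolle's Theorem, it has
at most $n-1$ real zeros, counted with multiplicity. Thus the listed zeros are
simple, and there are no others. Since $g(r)>0$ for large $r$, and $p = 2n-4$,
we obtain $g(p)=0$ and $g'(p)<0$.

Now let $a = s(A)/\|B\|_p$ and $b = s(B)/\|B\|_p$. Then
$\|a\|_p = \|b\|_p = 1$, and $h(a) - h(b) = p\, g'(p)/\|B\|_p^p < 0$.
\end{proof}

\section{Main results on solid ideals}\label{sec:main}

\subsection{The index of a solid ideal}\label{ss:index}

Once an even integer $p$ is fixed, we call
$\bigoplus_{j} x_j u_{m_j}$ a \emph{spreading} of the sequence $x = (x_j)$, with
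\emph{multiplicities} $m_j \in \N$. In other words, each term of $x$ is broken
into equal pieces, in a way that preserves the $\ell_p$ norm. Different terms may
be broken into different numbers of pieces.

\begin{theorem}\label{thm:index}
Suppose $\J \neq \K$ is a solid quasi-Banach ideal, with gauge $\Phi$ and
fundamental function $\vf$. Then there exist an even integer $p$ and a constant
$K$ with the following properties.
\begin{enumerate}
\item The function $v(n) = n^{-1/p}\vf(n)$ satisfies $v(m) \leq K v(n)$
whenever $m, n \in \N$ and $n \leq m^2$.
\item If $y$ is a spreading of $x$, then $\Phi(y) \leq K \Phi(x)$.
\end{enumerate}
\end{theorem}

Property (1) gives $v(m) \leq K v(1) = K$. By induction on $i$, it also gives
$v(n) \geq K^{-i} v(2)$ for $n \leq 2^{2^i}$, $i \geq 1$. Hence, for suitable
$K$ and $\gamma$,
\begin{equation}\label{eq:log}
\frac{n^{1/p}}{K (\log 2n)^{\gamma}} \leq \vf(n) \leq K n^{1/p} \qquad (n \in \N).
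\end{equation}
In particular, $p$ is unique. We call it the \emph{index} of $\J$.

\begin{corollary}\label{cor:sandwich}
If $\J$ is a solid quasi-Banach ideal of index $p$, then
$\is_r \subset \J \subset \is_t$ whenever $r < p < t$. Consequently, $\K$ is the
only solid quasi-Banach ideal which is contained in no $\is_t$, $t < \infty$.
\end{corollary}

\begin{proof}
If $A \in \is_r$, then $s_n(A) \leq K n^{-1/r}$. The part of the Schmidt expansion
of $A$ with $2^i \leq n < 2^{i+1}$ thus has quasi-norm at most
$K 2^{i(1/p-1/r)}$ in $\J$, and these parts form a convergent series.
If $A \in \J$, then $s_n(A) \leq \|A\|_\J/\vf(n)$, and \eqref{eq:log} gives
$A \in \is_t$.
\end{proof}

For instance, the Matsaev ideal $\{A : \sum_n s_n(A)/n < \infty\}$ is not solid.

The theorem will be deduced from three lemmas about gauges. The first says that
a fundamental function which grows faster than $t^{1/p}$ must grow almost as fast
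as $t^{1/(p-2)}$. The uniformity of the constant is essential.

\begin{lemma}\label{lem:dichotomy}
Suppose $\Phi$ is a $C$-solid $\rho$-gauge, $p$ is an even integer, and
$\lambda = 2-2/p$. There exists $K_0$, depending only on $C$, $\rho$ and $p$, so
that one of the following holds.
\begin{enumerate}
\item[(i)] $\vf(t) \leq K_0 t^{1/p}$ for all $t \geq 1$.
\item[(ii)] $p \geq 4$, and the function $f(t) = t^{-1/(p-2)} \vf(t)$ satisfies
$f(t) \leq K_0 f(t^\lambda)$ for all sufficiently large $t$.
\end{enumerate}
In case $\mathrm{(ii)}$, $t^{-1/p}\vf(t)$ is unbounded.
\end{lemma}

\begin{proof}
Apply Proposition \ref{prop:cone} with $m = \lfloor t \rfloor$. This gives
$$
t^{-1/p} \vf(t) \leq \Phi(u_m) \leq K (1 + \Phi(z_m)) .
$$
If $p=2$, then $z_m=0$, and (i) follows. Assume $p \geq 4$, so that $\lambda>1$.
By \eqref{eq:doubling}, we can fix $K \geq 1$, depending only on $C$, $\rho$
and $p$, with
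\begin{equation}\label{eq:recursion}
t^{-1/p} \vf(t) \leq K + K t^{-2/p} \vf(t^\lambda) \qquad (t \geq 1).
\end{equation}
Let $t_0 = (2K)^{p^2}$, and
$$
E = \{ t \geq t_0 : \vf(t) \geq 2K t^{1/p} \} .
$$
If $E$ is empty, then (i) holds with $K_0 = \max\{2K, t_0^{1/\rho}\}$.

Suppose $t \in E$. Then the first summand in \eqref{eq:recursion} is at most half
of the left hand side, hence
\begin{equation}\label{eq:step}
\vf(t^\lambda) \geq \frac{t^{1/p} \vf(t)}{2K} \geq t^{2/p} .
\end{equation}
Put $\mu = 2 - 1/p > \lambda$. For $t^\lambda \leq \tau \leq t^\mu$, we get
$$
\vf(\tau) \geq t^{2/p} = t^{1/p^2} t^{\mu/p} \geq 2K \tau^{1/p} .
$$
Thus $t \in E$ implies $[t^\lambda, t^\mu] \subset E$. By induction,
$[t^{\lambda^j}, t^{\mu^j}] \subset E$ for every $j$. For large $j$ we have
$\mu^j \geq \lambda^{j+1}$, so these intervals overlap, and $E$ contains a
half-line. As $(\lambda-1)/(p-2) = 1/p$, the first inequality in \eqref{eq:step}
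says that $f(t) \leq 2K f(t^\lambda)$ on this half-line. This is (ii).

Finally, suppose (ii) holds, and fix a large $t$. Along the points
$t_j = t^{\lambda^j}$ we have $f(t_j) \geq K_0^{-j} f(t)$. Therefore
$t_j^{-1/p} \vf(t_j) = t_j^{1/(p-2)-1/p} f(t_j) \to \infty$.
\end{proof}

\begin{lemma}\label{lem:bounded}
Suppose $\Phi$ is a $C$-solid $\rho$-gauge, and
$M_\vr = \sup_{n \in \N} n^{-\vr} \vf(n)$ is finite for every $\vr>0$.
Then $\vf$ is bounded.
\end{lemma}

\begin{proof}
Choose $\delta \in (0,1)$ with
$C^\rho \sum_{j \geq 1} \delta^{2j\rho} \leq \delta^\rho/2$.
Lemma \ref{lem:riesz}, applied with $\sigma = \delta m^{-\vr}$, yields
$$
\big( \delta m^{-\vr} \vf(m) \big)^\rho \leq
C^\rho \Big( 1 + \sum_{j \geq 1} \delta^{2j\rho} M_\vr^\rho \Big) \leq
C^\rho + \frac{\delta^\rho M_\vr^\rho}{2} .
$$
Taking the supremum over $m$, we obtain $M_\vr \leq 2^{1/\rho} C/\delta$.
This bound does not depend on $\vr$, and we may let $\vr \to 0$.
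\end{proof}

\begin{lemma}\label{lem:spread}
Suppose $\Phi$ is a $C$-solid $\rho$-gauge with unbounded fundamental function.
Then there exist an even integer $p$ and a constant $K$ so that assertion
$(1)$ of Theorem \ref{thm:index} holds, and
\begin{equation}\label{eq:spread}
\Phi(y) \leq C \Big( 1 + \frac{K}{\log 2M} \Big) \Phi(x)
\end{equation}
whenever $M \in \N$, and $y$ is a spreading of $x$ whose multiplicities belong to
$\{1\} \cup [M,\infty)$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:dichotomy}, $\vf(t) = O(t^{1/2})$. By Lemma \ref{lem:bounded},
there is a largest even integer $p$ for which $\vf(t) = O(t^{1/p})$.
We claim that
\begin{equation}\label{eq:dilation}
\Phi(x \otimes \one_t) \leq K_0 t^{1/p} \Phi(x)
\end{equation}
for all $x$ and all $t \geq 1$. Indeed, for $x \neq 0$, the formula
$\Phi_x(y) = \Phi(x \otimes y)/\Phi(x)$ defines another $C$-solid $\rho$-gauge.
Its fundamental function does not exceed
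$(\sum_j x_j^\rho)^{1/\rho} \vf(t)/\Phi(x)$, which is $O(t^{1/p})$. This excludes
case (ii) of Lemma \ref{lem:dichotomy} for $\Phi_x$. Case (i) is
\eqref{eq:dilation}, with $K_0$ independent of $x$.

Define $v(t) = t^{-1/p}\vf(t)$ for all real $t \geq 1$. If $t \leq \tau$, then
$\one_\tau \leq \one_t \otimes \one_{3\tau/t}$. So \eqref{eq:dilation} gives
$v(\tau) \leq K v(t)$. On the other hand, by the maximality of $p$, case (ii) of
Lemma \ref{lem:dichotomy} holds with $p+2$ in place of $p$. That is,
$v(t) \leq K v(t^\nu)$ for large $t$, where $\nu = 2 - 2/(p+2) \geq 3/2$.
As $\nu^2 \geq 2$, for large $m$ and $n \leq m^2$ we obtain
$$
v(m) \leq K^2 v(m^{\nu^2}) \leq K^3 v(n) .
$$
Only finitely many pairs $(m,n)$ remain, and assertion (1) follows.

Now let $y = \bigoplus_j x_j u_{m_j}$ be as in the statement. Use Proposition
\ref{prop:cone} for the terms with $m_j \geq M$, and the relation
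$u_1 \lhd \one_1$ for the other terms. This gives
$$
y \lhd \Big( 1 + \frac{c}{\log 2M} \Big) (x \oplus z), \quad \text{where} \quad
z = \bigoplus_{m_j \geq M} x_j z_{m_j} .
$$
Let $z^{(i)}$ be the part of $z$ coming from the indices with
$2^i \leq m_j < 2^{i+1}$. Then
$$
z^{(i)} \leq p \, 2^{-2i/p} \, x \otimes \one_{4c \, 2^{i(2-2/p)}} ,
$$
and \eqref{eq:dilation} implies $\Phi(z^{(i)}) \leq K 2^{-2i/p^2} \Phi(x)$.
Summing the $\rho$-th powers over all $i$ with $2^{i+1} > M$, we get
$\Phi(z) \leq K M^{-2/p^2} \Phi(x)$. Consequently,
$$
\Phi(y) \leq C \Big( 1 + \frac{c}{\log 2M} \Big)
\big( 1 + K M^{-2\rho/p^2} \big)^{1/\rho} \Phi(x) ,
$$
which implies \eqref{eq:spread}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:index}]
By Lemma \ref{lem:uniform}, the gauge of $\J$ satisfies the hypotheses of
Lemma \ref{lem:spread}. To obtain (2), take $M=1$.
\end{proof}

\subsection{Lorentz--Schatten classes and principal ideals}\label{ss:lorentz}

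The fundamental function cannot tell $\is_{p,q}$ from $\is_p$, but spreadings can.

\begin{corollary}\label{cor:lorentz}
For $0<p<\infty$ and $0<q\leq\infty$, the following are equivalent.
\begin{enumerate}
\item $\is_{p,q}$ is solid.
\item $p=q$ is an even integer.
\end{enumerate}
\end{corollary}

\begin{proof}
Only $(1) \Rightarrow (2)$ requires a proof. The fundamental function of
$\is_{p,q}$ is equivalent to $n^{1/p}$. By \eqref{eq:log}, $p$ is the index of
this ideal, and hence is even. Consider the sequences
$$
x = \one_n, \qquad y = \bigoplus_{j=1}^n u_{2^j}, \qquad
y' = \one_n \otimes u_{2^n} .
$$
Then $y$ is a spreading of $x$, and $y'$ is a spreading of $y$.
Both $\Phi(x)$ and $\Phi(y')$ are equivalent to $n^{1/p}$. By Theorem
\ref{thm:index}(2), so is $\Phi(y)$. However, $y$ has $2^{n+1}-2$ terms, and its
$i$-th largest term is equivalent to $i^{-1/p}$. Thus $\Phi(y)$ is equivalent to
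$n^{1/q}$, and $q=p$.
\end{proof}

The class $\is_{p,\infty}$ is generated, as an ideal, by a single operator.
This alone prevents it from being solid.

\begin{corollary}\label{cor:principal}
If $W$ is a non-zero compact operator, then the ideal $\J$ generated by $W$ is
not solid.
\end{corollary}

\begin{proof}
Let $w_n = s_n(W)$, and assume $w_1=1$. Recall that $A \in \J$ if and only if
$s_n(A) = O(w_{\lceil n/m \rceil})$ for some $m \in \N$. Suppose $\J$ is solid.
The rank one matrix $(2^{-i-j})$ dominates its diagonal, which has infinite rank.
Hence $w_n>0$ for all $n$.

We show first that $\inf_n w_{2n}/w_n > 0$. Otherwise, choose $n_i$ with
$n_{i+1} \geq 2n_i$ and $w_{2n_i} \leq w_{n_i}/i$. Let $E_i$ be the $i \times i$
matrix with all entries equal to $1/i$; it is a rank one projection. Let $F_i$ be
the Fourier matrix of the same size, scaled to have entries of modulus $1/i$;
all its singular values equal $i^{-1/2}$. Then
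$$
A = \bigoplus_i w_{n_i} I_{n_i} \otimes F_i \ \dom \
B = \bigoplus_i w_{n_i} I_{n_i} \otimes E_i .
$$
Since $n_1 + \cdots + n_i \leq 2n_i$, we have $s_n(B) \leq w_{\lceil n/2 \rceil}$,
and so $B \in \J$. But for any $m$ and all $i \geq 2m$,
$$
s_{i n_i}(A) \geq i^{-1/2} w_{n_i} \geq i^{1/2} w_{2n_i} \geq
i^{1/2} w_{\lceil i n_i/m \rceil} .
$$
Thus $A \notin \J$, which is impossible.

It follows that $\J$ is a quasi-Banach ideal, with quasi-norm equivalent to
$\sup_n s_n(A)/w_n$. In particular, $\J \neq \K$, and the quasi-norm is equivalent
to $\sup_n \vf(n) s_n(A)$. Let $p$ be the index of $\J$, and put
$y = \bigoplus_{j=n+1}^{2n} u_{2^j}$. In the decreasing rearrangement of $y$, the
block $u_{2^j}$ ends before the position $2^{j+1}$. By Theorem \ref{thm:index}(1),
$$
\Phi(y) \leq K \max_{n < j \leq 2n} v(2^{j+1}) \leq K v(2^n) .
$$
The sequence $y' = \one_n \otimes u_{4^n}$ is a spreading of $y$. Two more
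applications of Theorem \ref{thm:index}(1) give
$$
\Phi(y') = n^{1/p} v(n4^n) \geq K^{-1} n^{1/p} v(2^n) .
$$
For large $n$, this contradicts Theorem \ref{thm:index}(2).
\end{proof}

\subsection{Ideals with a monotone norm}\label{ss:monotone}

When the domination constant equals $1$, the logarithmic gap in \eqref{eq:log}
closes, and the ideal itself can be identified.

\begin{theorem}\label{thm:monotone}
For a Banach ideal $\J$, the following are equivalent.
\begin{enumerate}
\item $\J$ has an equivalent ideal norm which is monotone.
\item Either $\J = \K$, or $\J = \is_p$ for an even integer $p$.
\end{enumerate}
\end{theorem}

In the next three lemmas, $\Phi$ is a $1$-solid $1$-gauge with unbounded
fundamental function, and $p$ is the even integer given by Lemma
\ref{lem:spread}. Thus $v(n) = \Phi(u_n)$, the estimates \eqref{eq:log} hold,
and \eqref{eq:spread} holds with $C=1$. We will apply \eqref{eq:spread}
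repeatedly, along scales on which the errors $K/\log 2M$ are summable.

\begin{lemma}\label{lem:upper}
There exists a constant $U$ so that $\Phi(x) \leq U \|x\|_p$ for all $x$.
\end{lemma}

\begin{proof}
For $t \geq 1$, let $U(t)$ be the supremum of $\Phi(x)$ over all $x$ with at most
$t$ terms and $\|x\|_p \leq 1$. This function is non-decreasing, and
$1 \leq U(t) \leq t$. Consider such an $x$, with $t$ large.

The terms smaller than $t^{-2}$ contribute at most $1/t$ to $\Phi(x)$. Discard
them, and round the other terms up to the nearest integer power of
$1 + 1/\log t$. The resulting sequence $y$ takes at most $3 \log^2 t$ distinct
values, and $\|y\|_p \leq 1 + 1/\log t$.

Let $M = \lceil t^{1/4} \rceil$. Whenever a value $\sigma$ occurs $m \geq M$ times
in $y$, replace these $m$ terms by the single term $\sigma m^{1/p}$. We obtain a
sequence $x'$ with $\|x'\|_p = \|y\|_p$, which has at most
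$3M \log^2 t \leq t^{1/2}$ terms. Moreover, $y$ is a spreading of $x'$, with
multiplicities in $\{1\} \cup [M,\infty)$. By \eqref{eq:spread},
$$
U(t) \leq \frac1t + \Big( 1 + \frac{K}{\log 2M} \Big)
\Big( 1 + \frac{1}{\log t} \Big) U(t^{1/2}) .
$$
So $U(t) \leq (1 + K/\log t) U(t^{1/2})$ for all $t \geq t_0$, with some $t_0>1$.
Apply this to $t = t_0^{2^i}$, $i \geq 1$. Since the product
$\prod_i (1 + K 2^{-i}/\log t_0)$ converges, $U(t)$ is bounded.
\end{proof}

Next we compare sequences with large terms, and sequences with small terms,
to the constant sequence $u_n$.

\begin{lemma}\label{lem:compare}
There exists $K$ so that the following holds for all $M, n \in \N$, with
$\theta_M = 1 + K/\log 2M$.
\begin{enumerate}
\item If all non-zero terms of $x$ satisfy $x_j^p \geq (M/n) \|x\|_p^p$, then
$v(n) \|x\|_p \leq \theta_M \Phi(x)$.
\item If $\|y\|_p \leq 1$, all terms of $y$ satisfy $y_j^p \leq 1/(Mn)$, and $y$
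takes at most $L \in \N$ distinct non-zero values, then
$\Phi(y) \leq \theta_M (v(n) + L n^{-1/p})$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By homogeneity, assume $\|x\|_p^p = 1 + 1/M$. The integers
$m_j = \lfloor n x_j^p \rfloor$ are at least $M$, and hence
$n x_j^p \leq (1+1/M) m_j$. It follows that $\sum_j m_j \geq n$. Every term of
$x_j u_{m_j}$ is at least $n^{-1/p}$. Thus $u_n \leq \bigoplus_j x_j u_{m_j}$.
Now apply \eqref{eq:spread}, and absorb the factor $\|x\|_p \leq 1+1/M$ into
$\theta_M$.

(2) Put $\omega = ((1+1/M)/n)^{1/p}$. Suppose the value $\sigma>0$ occurs $l$
times in $y$, and let $m = \lceil 1/(n\sigma^p) \rceil$. Then
$M \leq m \leq (1+1/M)/(n\sigma^p)$, so that $\sigma \one_m \leq \omega u_m$.
Therefore, $\sigma \one_l$ does not exceed the concatenation of
$\lceil l/m \rceil \leq n l \sigma^p + 1$ copies of $\omega u_m$. Summing over
$\sigma$, we use at most $n+L$ copies. So $y$ does not exceed a spreading of
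$\omega \one_{n+L}$, with multiplicities at least $M$. It remains to apply
\eqref{eq:spread}, and to note that
$\Phi(\omega \one_{n+L}) \leq (1+1/M)(v(n) + L n^{-1/p})$.
\end{proof}

The lower estimate uses tensor powers of the pair from Lemma \ref{lem:cycle}.
Amplification by products is a standard device in majorant problems
(see e.g.~\cite{Ba}). Here it moves the $\ell_p$ mass from one scale to another
with almost no loss.

\begin{lemma}\label{lem:lower}
There exists $K$ so that $\|x\|_p \leq K \Phi(x)$ for all $x$.
\end{lemma}

\begin{proof}
Take $a \lhd b$ from Lemma \ref{lem:cycle}, and let $d$ be the number of terms
of $b$. Choose positive numbers $\alpha < \beta$ and $\eta$ with
$h(a) < \alpha - \eta$ and $\beta + \eta < h(b)$.

Let $N$ be a large integer. The $p$-th powers of the terms of $a^{\otimes N}$ form
a product probability distribution. With respect to it, minus the logarithm of
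the $p$-th power of a term is a sum of $N$ independent copies of a bounded random
variable with mean $h(a)$. The same applies to $b$. Let $x$ consist of the terms
of $a^{\otimes N}$ whose $p$-th power is at least $e^{-(\alpha-\eta)N}$.
Write $b^{\otimes N} = y \oplus y'$, where $y$ consists of the terms whose $p$-th
power is at most $e^{-(\beta+\eta)N}$. By Hoeffding's Inequality, there is
$\delta>0$, independent of $N$, so that
$$
1 - e^{-\delta N} \leq \|x\|_p \leq 1 , \qquad \|y'\|_p \leq e^{-\delta N} .
$$
Note also that $y$ takes at most $(N+1)^d$ distinct values.

Suppose $n$ and $n'$ are integers in $[e^{\alpha N}, e^{\beta N}]$, and let
$M = \lfloor e^{\eta N} \rfloor$. Then Lemma \ref{lem:compare}(1) applies to $x$
and $n$, while Lemma \ref{lem:compare}(2) applies to $y$ and $n'$. Since
$a^{\otimes N} \lhd b^{\otimes N}$, and $\Phi$ is $1$-solid, we have
$\Phi(x) \leq \Phi(y) + \Phi(y')$. Estimating $\Phi(y')$ by Lemma \ref{lem:upper},
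we arrive at
$$
(1 - e^{-\delta N}) v(n) \leq
\theta_M^2 \big( v(n') + (N+1)^d e^{-\alpha N/p} + U e^{-\delta N} \big) .
$$
Here $\theta_M \leq 1 + K/N$. By \eqref{eq:log}, $v(n') \geq K^{-1} N^{-\gamma}$,
so the last two summands are $O(v(n')/N)$. Hence, for all large $N$,
\begin{equation}\label{eq:flat}
v(n) \leq \Big( 1 + \frac KN \Big) v(n') \qquad
(e^{\alpha N} \leq n, n' \leq e^{\beta N}).
\end{equation}

Fix $\kappa \in (1, \beta/\alpha)$ and a large $N_0$. Set
$N_{i+1} = \lfloor \kappa N_i \rfloor$ and $n_i = \lceil e^{\alpha N_i} \rceil$.
Both $n_i$ and $n_{i+1}$ lie in $[e^{\alpha N_i}, e^{\beta N_i}]$, and so
\eqref{eq:flat} gives $v(n_i) \leq (1 + K/N_i) v(n_{i+1})$. As
$\sum_i 1/N_i < \infty$, we conclude that $\inf_i v(n_i) > 0$.

Finally, an arbitrary sequence satisfies the hypothesis of Lemma
\ref{lem:compare}(1) with $M=1$ and $n = n_i$, once $i$ is large enough.
This yields the desired inequality, with $K = \theta_1/\inf_i v(n_i)$.
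\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:monotone}]
The implication $(2) \Rightarrow (1)$ is classical (see Lemma \ref{lem:even}
below for $\is_p$; for the operator norm it is immediate).

Conversely, suppose $\J \neq \K$ has a monotone norm. Its gauge is $1$-solid, and
by Lemma \ref{lem:uniform}(2) its fundamental function is unbounded. Lemmas
\ref{lem:upper} and \ref{lem:lower} show that $\|\cdot\|_\J$ and $\|\cdot\|_p$ are
equivalent on finite rank operators, for some even $p$. If $A \in \J$, the partial
sums of its Schmidt expansion are bounded in $\is_p$, hence $A \in \is_p$.
If $A \in \is_p$, they form a Cauchy sequence in $\J$, hence $A \in \J$.
\end{proof}

\subsection{Solid ideals outside the Schatten scale}\label{ss:exotic}

In view of the preceding results, one might expect $\is_p$ to be the only solid
Banach ideal of index $p$. This is not so, and Theorem \ref{thm:monotone} does not
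survive any relaxation of the constant.

\begin{theorem}\label{thm:exotic}
For every even integer $p$ and every $\vr>0$, there exist infinitely many solid
Banach ideals $\J \supsetneq \is_p$ of index $p$, such that
$\|A\|_\J \leq (1+\vr) \|B\|_\J$ whenever $A \dom B \in \J$.
\end{theorem}

The proof passes through general measure spaces. For bounded operators on
$L_2(\mu)$, write $A \dom B$ if
$|\langle Af, g \rangle| \leq \langle B|f|, |g| \rangle$ for all $f$ and $g$,
or equivalently, if $|Af| \leq B|f|$ for all $f$. On $\ell_2$ this agrees with
the earlier definition. The next lemma is \cite[Theorem 2.13]{Si}. We recall the
argument, since our measure need not be $\sigma$-finite.

\begin{lemma}\label{lem:even}
If $p$ is an even integer, and $A \dom B$ on $L_2(\mu)$, then
$\|A\|_p \leq \|B\|_p$.
\end{lemma}

\begin{proof}
The number $\|A\|_2^2$ is the supremum of the sums
$\sum_{i,j} |\langle A f_i, f_j \rangle|^2$, where $(f_i)$ runs over the finite
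families of normalized indicators of disjoint sets of finite positive measure.
This settles the case $p=2$. In general, $\|A\|_p^{p/2}$ is the Hilbert--Schmidt
norm of the alternating product $\cdots A A^* A$ with $p/2$ factors, and
domination passes to adjoints and to products.
\end{proof}

For a bounded operator $A$ on an infinite dimensional Hilbert space, the singular
values are given by
\begin{equation}\label{eq:minimax}
s_j(A) = \inf_{\mathrm{rank}\, F < j} \|A - F\| =
\sup_{\dim E = j} \ \inf_{f \in E, \, \|f\|=1} \|Af\| .
\end{equation}
Fix an even $p$, and consider the norms
$\|A\|_{(m)} = (\sum_{j \leq m} s_j(A)^p)^{1/p}$.

\begin{lemma}\label{lem:kyfan}
For every $m \in \N$ and $\delta>0$ there exists $N = N(m,\delta)$ so that
$\|A\|_{(m)} \leq (1+\delta) \|B\|_{(N)}$ whenever $A \dom B$ on an infinite
dimensional $L_2$ space.
\end{lemma}

\begin{proof}
Otherwise, for each $N$ there are operators $A_N \dom B_N$ on some $L_2(\mu_N)$,
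with $\|B_N\|_{(N)} = 1$ and $\|A_N\|_{(m)} > 1+\delta$. In particular,
$\|A_N\| \leq \|B_N\| \leq 1$. Take a free ultrafilter $\mathcal U$ on $\N$. The
ultraproduct of the spaces $L_2(\mu_N)$, with the coordinatewise modulus, is
lattice isometric to some $L_2(\mu)$ (see \cite{He}). The ultraproducts $A$ and
$B$ of our operators satisfy $A \dom B$.

By the first formula in \eqref{eq:minimax},
$s_j(B) \leq \lim_{\mathcal U} s_j(B_N)$ for every $j$. Hence $\|B\|_p \leq 1$.
By the second formula, $s_j(A) \geq \lim_{\mathcal U} s_j(A_N)$. Hence
$\|A\|_p \geq \|A\|_{(m)} \geq 1+\delta$. This contradicts Lemma \ref{lem:even}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exotic}]
Define $\delta>0$ by $(1+\delta)^2 = 1+\vr$. Choose integers
$1 = n_0 < n_1 < \ldots$ with $n_{i+1} \geq N(n_i,\delta)$ and $n_i \geq 2^{i^2}$.
Let $\J$ be the set of $A \in B(\ell_2)$ for which
$$
\|A\|_\J = \sup_{i \geq 0} \, (1+\delta)^{-i} \|A\|_{(n_i)} < \infty .
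$$
Every $A \in \J$ is compact, because
$s_{n_i}(A) \leq (1+\delta)^i n_i^{-1/p} \|A\|_\J \to 0$. Each
$\|\cdot\|_{(n)}$ is an ideal norm equivalent to the operator norm, and it follows
that $\J$ is a Banach ideal containing $\is_p$. If $A \dom B$, then Lemma
\ref{lem:kyfan} gives
$$
(1+\delta)^{-i} \|A\|_{(n_i)} \leq
(1+\delta)^2 (1+\delta)^{-(i+1)} \|B\|_{(n_{i+1})} \leq (1+\vr) \|B\|_\J .
$$
Thus $\J$ is solid, with the required constant.

The fundamental function of $\J$ is
$\vf(n) = \sup_i (1+\delta)^{-i} \min\{n,n_i\}^{1/p}$. Therefore
$n^{-1/p} \vf(n) \to 0$, and the Open Mapping Theorem shows that $\J \neq \is_p$.
Since $\vf(n_i) \geq (1+\delta)^{-i} n_i^{1/p}$ and $n_i \geq 2^{i^2}$, we also see
that $\J \neq \K$, and that the index of $\J$ is $p$.

Finally, suppose $T \notin \is_p$. Then we can require in addition that
$\|T\|_{(n_i)} \geq i(1+\delta)^i$ for all $i$, so that $T \notin \J$. The same can
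be done for finitely many such operators at once. Hence no finite list exhausts
the ideals obtained in this way.
\end{proof}

\section{Miscellaneous results}\label{sec:misc}

\subsection{A non-commutative cone}\label{ss:nc}

The class $\is_2$ is itself a separable Hilbert space, so every ideal $\J$ can be
viewed as an ideal of operators on $\is_2$. Order $\is_2$ by the cone of positive
semidefinite operators, and write $0 \leq T \leq S$ if $T$ and $S-T$ preserve this
cone. For this order, the even Schatten classes no longer play a special role.

\begin{proposition}\label{prop:nc}
For a quasi-Banach ideal $\J$, the following are equivalent.
\begin{enumerate}
\item If $0 \leq T \leq S : \is_2 \to \is_2$ and $S \in \J$, then $T \in \J$.
\item $\J = \K$.
\end{enumerate}
\end{proposition}

\begin{proof}
The implication $(2) \Rightarrow (1)$ is a special case of a result of Oikhberg and
Spinu \cite[Proposition 2.1.1]{OS}.

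For the converse, we use the positive projections onto spin factors
(see \cite{ES}). Given $m \geq 2$, let $c_1, \ldots, c_m$ be anticommuting
self-adjoint unitaries in a matrix algebra $M_d$, with normalized trace $\tau$. Set
$$
Rx = \tau(x) I , \qquad Vx = \sum_{j=1}^m \tau(c_j x) c_j \qquad (x \in M_d).
$$
For the Hilbert--Schmidt inner product, $R$ and $R+V$ are orthogonal projections,
of ranks $1$ and $m+1$. For real $t_j$ we have
$\|\sum_j t_j c_j\| = (\sum_j t_j^2)^{1/2}$. If $x \geq 0$, it follows that
$\|Vx\|^2 = \tau(x \, Vx) \leq \tau(x) \|Vx\|$, and so $-Rx \leq Vx \leq Rx$.
In other words, $0 \leq R+V \leq 2R$.

Suppose $\J \neq \K$. By Lemma \ref{lem:uniform}(2), we can find $m_i$ with
$\vf(m_i) \geq 4^i$. Let $R_i$ and $V_i$ be the corresponding maps on $M_{d_i}$.
Write $\ell_2 = \bigoplus_i \C^{d_i}$, and denote by $x_i$ the $i$-th diagonal
block of $x \in \is_2$. The operators
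$$
Tx = \bigoplus_i 2^{-i} (R_i+V_i) x_i , \qquad Sx = \bigoplus_i 2^{1-i} R_i x_i
$$
satisfy $0 \leq T \leq S$. The singular values of $S$ are $2^{1-i}$, hence
$S \in \J$. If $T$ belonged to $\J$, we would have
$\|T\|_\J \geq 2^{-i} \vf(m_i) \geq 2^i$ for every $i$.
\end{proof}

\subsection{Concluding remarks}\label{ss:remarks}

\begin{remark}\label{rem:L2}
The results of Section \ref{sec:main} remain true if $\ell_2$ is replaced by any
separable infinite dimensional space $L_2(\mu)$. Indeed, a sequence of normalized,
disjointly supported, non-negative functions defines a positive isometry
$V : \ell_2 \to L_2(\mu)$, and $A \dom B$ implies $VAV^* \dom VBV^*$. So an ideal
which is solid on $L_2(\mu)$ is solid on $\ell_2$, and likewise for monotone
norms. The positive results follow from \cite{DF}, \cite{Pi}, and Lemmas
\ref{lem:even} and \ref{lem:kyfan}.
\end{remark}

\begin{remark}\label{rem:gap}
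We have not described all solid ideals of a given index. Theorem \ref{thm:exotic}
shows that $v(n)$ can tend to zero, and \eqref{eq:log} shows that it cannot do so
faster than every power of $\log n$. We do not know whether a logarithmic rate
occurs. A test case is the ideal of all $A$ with
$\sum_{j \leq n} s_j(A)^2 = O(\log 2n)$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Ba} G.~F. Bachelis,
`On the upper and lower majorant properties in $L^p(G)$',
{\em Quart. J. Math. Oxford Ser. (2)} 24 (1973), 119--128.

\bibitem{CK89} F. Cobos and T. K\"uhn,
`On a conjecture of Barry Simon on trace ideals',
{\em Duke Math. J.} 59 (1989), 295--299.

\bibitem{CK99} F. Cobos and T. K\"uhn,
`Lorentz--Schatten classes and pointwise domination of matrices',
{\em Canad. Math. Bull.} 42 (1999), 162--168.

\bibitem{Co} A. C\'ordoba,
`A counterexample in operator theory',
{\em Publ. Mat.} 37 (1993), 335--338.

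\bibitem{Da} H. Davenport,
{\em Multiplicative number theory}, third edition,
Springer-Verlag, New York (2000).

\bibitem{DLQ} M. D\'echamps-Gondim, F. Lust-Piquard, and H. Queff\'elec,
`On the minorant properties in $C_p(H)$',
{\em Pacific J. Math.} 119 (1985), 89--101.

\bibitem{DF} P.~G. Dodds and D.~H. Fremlin,
`Compact operators in Banach lattices',
{\em Israel J. Math.} 34 (1979), 287--320.

\bibitem{ES} E.~G. Effros and E. St{\o}rmer,
`Positive projections and Jordan structure in operator algebras',
{\em Math. Scand.} 45 (1979), 127--138.

\bibitem{GK} I.~C. Gohberg and M.~G. Krein,
{\em Introduction to the theory of linear nonselfadjoint operators},
Amer. Math. Soc., Providence, RI (1969).

\bibitem{HL} G.~H. Hardy and J.~E. Littlewood,
`Notes on the theory of series (XIX): a problem concerning majorants of Fourier series',
{\em Quart. J. Math. Oxford} 6 (1935), 304--315.

\bibitem{He} S. Heinrich,
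`Ultraproducts in Banach space theory',
{\em J. Reine Angew. Math.} 313 (1980), 72--104.

\bibitem{KPR} N.~J. Kalton, N.~T. Peck, and J.~W. Roberts,
{\em An $F$-space sampler},
Cambridge University Press, Cambridge (1984).

\bibitem{MT} G. Mockenhaupt and T. Tao,
`Restriction and Kakeya phenomena for finite fields',
{\em Duke Math. J.} 121 (2004), 35--74.

\bibitem{OS} T. Oikhberg and E. Spinu,
`Domination of operators in the non-commutative setting',
arXiv preprint (2012).

\bibitem{Pe} V.~V. Peller,
`Hankel operators of class $\mathfrak S_p$ and their applications (rational
approximation, Gaussian processes, the problem of majorizing operators)',
{\em Mat. Sb.} 113 (1980), 538--581.

\bibitem{Pi} L.~D. Pitt,
`A compactness condition for linear operators on function spaces',
{\em J. Operator Theory} 1 (1979), 49--54.

\bibitem{Si81} B. Simon,
`Pointwise domination of matrices and comparison of $\mathcal I_p$ norms',
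{\em Pacific J. Math.} 97 (1981), 471--475.

\bibitem{Si} B. Simon,
{\em Trace ideals and their applications}, second edition,
Amer. Math. Soc., Providence, RI (2005).

\bibitem{We} S. Weissenhofer,
`The positive minorant property on matrices',
{\em Linear Algebra Appl.} 258 (1997), 81--94.

\bibitem{Wi} A.~W. Wickstead,
`Converses for the Dodds--Fremlin and Kalton--Saab theorems',
{\em Math. Proc. Cambridge Philos. Soc.} 120 (1996), 175--179.

\end{thebibliography}

\end{document}
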